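# The exact cyclicity of Bogdanov–Takens singularities of arbitrary codimension; the saddle, saddle-node and elliptic cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the nilpotent singular point of $\ddot x+x\dot x+g(x)=0$, where $g=g_3x^3+\cdots$ and $g_3<1/8$. We prove that its cyclicity under analytic perturbations equals half the order of the even part of $g$. The codimension is arbitrary and no genericity is required of the perturbation. As applications we obtain the maximal number of small limit cycles of the Gazor–Moazeni parametric normal forms with a quadratic Eulerian term, and the sharp bound $\lfloor m/2\rfloor$ in bounded regions for Liénard equations with strong linear damping and a restoring force of degree $m$.

## 1 Introduction

A real analytic planar vector field with a nonzero nilpotent linear part is orbitally equivalent to a system $\dot x=y$, $\dot y=-g(x)-f(x)y$. We assume that $f'(0)\ne0$, that is, the divergence has a nonzero derivative along the kernel of the linear part. One can then take $f=x$, which gives

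$$\ddot x+x\dot x+g(x)=0,\qquad g(x)=\sum_{j\ge2}g_jx^j. \tag{1.1}$$

The *cyclicity* of the singular point is the largest number of limit cycles that can bifurcate from it in an analytic family of planar vector fields with finitely many parameters. If $g_2\neq0$, it equals one [1]. Let $g_2=0$. The point is a nilpotent saddle for $g_3<0$, a generalized saddle-node in the sense of [19] for $g_3=0$, an elliptic point for $0<g_3\le 1/8$, and a focus or center for $g_3>1/8$. We prove the following theorem.

**Theorem 1.1.** *Let $g_2=0$ and $g_3<1/8$. Suppose that $g$ is not odd, and let $2\ell$ be the least even $j$ with $g_j\neq0$. Then the cyclicity of the origin in (1.1) is exactly $\ell$.*

The upper bound is a special case of a statement that also applies to odd $g$, and even to $g=0$.

**Theorem 1.2.** *Let $g(x,\nu)$ be analytic near $0\in\mathbb R\times\mathbb R^p$, with $g(x,0)=g_3x^3+O(x^4)$ and $g_3<1/8$. Suppose that for some $\ell\ge1$ its even part is*

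$$\sum_{k=0}^{\ell}e_k(\nu)\,x^{2k}\big(1+x^2\psi_k(x^2,\nu)\big) \tag{1.2}$$

*with analytic $e_k,\psi_k$. Then there is $x_0>0$ such that, for small $\nu$, the equation $\ddot x+x\dot x+g(x,\nu)=0$ has at most $\ell$ limit cycles in $|x|<x_0$.*

Parametric normal forms are computed in order to analyze bifurcations. Gazor and Moazeni [8] obtained them in every codimension for one of the Baider–Sanders classes. A formal computation does not bound the number of limit cycles, and Section 6 supplies this number when their leading Eulerian term is quadratic.

Exact results in all codimensions are known for cusps [12], whose unfoldings reduce to perturbations of a Hamiltonian system. The study of (1.1) with $g_3g_4\neq0$ goes back to Dumortier, Roussarie and Sotomayor [5], whose bifurcation diagrams are partly conjectural. Huzak [10] proved that the saddle-node of codimension four, $g_3=0\ne g_4$, has cyclicity two, building on work on slow–fast bifurcations of codimension three [9]. All of this work on (1.1) concerns $\ell=2$. Dumortier and Roussarie [4] reduced the cyclicity of slow–fast Hopf points of any codimension to a Chebyshev conjecture, which Li and Liu [14] proved; see also [3]. There the slow dynamics has no singular points, whereas here it may have many, at arbitrarily different scales. The recent finiteness theorems [17, 7] do not determine cyclicities, and we do not use them.

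Our proof has two main ingredients. The first is an Abel-type inversion formula, which yields a maximum principle for Melnikov functions. It gives their Chebyshev property for every $g_3<1/8$; the case $g_3=0$ is the theorem of Li and Liu. The second is a set of estimates up to the boundary of the period annulus, among them one that is uniform across all singular points of the slow dynamics. We do not treat $g_3\ge1/8$, $f'(0)=0$, or non-analytic families.

Section 2 introduces the normal form and the rescaling. Section 3 proves the Chebyshev property, and Section 4 deals with the outer cycles. Both theorems are proved in Section 5. Section 6 contains the applications.

## 2 Liénard forms and arcs

The first lemma is Loray's gluing construction [16], carried out with parameters.

**Lemma 2.1.** *Every analytic unfolding of a nilpotent point with $f'(0)\neq0$ is analytically orbitally equivalent to a family $\ddot x+x\dot x+g(x,\nu)=0$. If the unperturbed system is (1.1), then $g(x,0)=g(x)$.*

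*Proof.* Write the family as $\dot x=y$, $\dot y=Q(x,y,\nu)$. Near a small complex circle $|y|=r$, and for small $(x,\nu)$, there is a first integral $Y$ equal to $y$ on $x=0$. Glue the interior of the circle in the $y$-plane to its exterior in the $Y$-sphere. This gives a holomorphic family of Riemann spheres over $(x,\nu)$, which is locally trivial by the Fischer–Grauert theorem.

Let $\eta$ be the fiber coordinate that vanishes at $y=0$ and equals $Y+O(1)$ at infinity. It is unique, hence real. The derivative $d\eta/dx$ along orbits is holomorphic on each sphere, apart from at most a simple pole at $\eta=0$. Hence $d\eta/dx=-f(x,\nu)-g(x,\nu)/\eta$. For a Liénard system $\eta=y$. Finally, the Morse lemma applied to $\int f\,dx$ gives $f=x$, after replacing $(x,\eta)$ by $(-x,-\eta)$ if necessary. ∎

Following Filippov [6], put $u=x^2/2$ and $d\tau=x\,dt$. In the half-planes $\pm x>0$ the equation becomes

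$$u'=v,\qquad v'=-v-h(u),\qquad h=h_\pm(u):=\frac{g(\pm\sqrt{2u})}{\pm\sqrt{2u}}. \tag{2.1}$$

An *arc* is a solution that leaves $u=0$ with velocity $s>0$, turns once, at $u=U$, and returns to $u=0$ after time $T(s)$ with velocity $-P(s)<0$. On its upper and lower branch respectively, the speed $y=|v|$ satisfies

$$\tfrac{d}{du}(y^2/2)=\mp y-h. \tag{2.2}$$

Liouville's formula and the energy balance give

$$PP'=se^{-T},\qquad \tfrac12(s^2-P^2)=\text{the area enclosed by the arc}. \tag{2.3}$$

Also $s\le U+(2\int_0^U|h|\,du)^{1/2}$. Indeed, $Y=v+u-U$ satisfies $Y\,dY/du\ge-|h|$ on the upper branch wherever $Y>0$.

By Bendixson's criterion a closed orbit crosses $x=0$. By the usual Jordan curve arguments it consists of one arc of $h_+$ and one of $h_-$. Thus closed orbits are nested and correspond to the zeros of

$$D=\tfrac12(P_+^2-P_-^2).$$

By (2.3), $D'$ has the sign of $\Theta:=T_--T_+$. We write $\varphi=h_+-h_-$. The substitution $(x,t)\mapsto(-x,-t)$ interchanges $h_+$ and $h_-$.

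**Lemma 2.2.** *If an arc turns at $U$ and $h'\le1/4$ on $[u_0,U]$, then $y<2h$ on its lower branch over $[u_0,U]$. In particular, $h>0$ there.*

*Proof.* The function $2h(u)+v$ is positive at the turning point. For $v\le0$ its derivative with respect to $\tau$ is at least $-(2h+v)/2$. ∎

**The rescaling.** If Theorem 1.2 fails, there are $\nu_n\to0$ and, for each $n$, at least $\ell+1$ limit cycles on which $\max|x|\to0$. We fix such a sequence, usually omit $n$, and pass to subsequences freely. Put

$$\delta=\max\big(|g_0|^{1/3},|g_1|^{1/2},|g_2|\big),\qquad c_n=2g_3(\nu_n),\qquad c=\lim c_n<\tfrac14 ,$$

where the $g_j$ are now the coefficients of $g(\cdot,\nu_n)$. If $\delta=0$, then $h_\pm(0)=0$, and Lemma 2.2 excludes small arcs. So $\delta>0$.

Replace $(x,y,t)$ by $(\delta x,\delta^2y,t/\delta)$. The coefficients become $\delta^{j-3}g_j$, and those with $j\le2$ converge to some $(\bar g_0,\bar g_1,\bar g_2)\neq0$. From now on all quantities are rescaled. On our cycles $\delta^2u\to0$ and $\delta^2s\to0$. Consequently there is $R_0$ such that, for large $n$,

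$$h_\pm'=c_n+O(u^{-1/2})+O(\delta u^{1/2})<\tfrac14\qquad\text{for } R_0\le u\le U_\pm. \tag{2.4}$$

Let $a<b$ be defined by $a+b=1$ and $ab=c$. For $c\neq0$ put $\lambda=b/|a|>1$.

**The reversible limit.** The main case is $(\bar g_0,\bar g_1,\bar g_2)=(0,1,0)$, and we assume it until the end of Section 4. Then $h_\pm\to1+cu$, and (1.2) gives

$$\tfrac12(h_++h_-)=1+c_nu+O(\delta^2u^2),\qquad \varphi=\sum_{k=0}^\ell\gamma_ku^{k-1/2}\big(1+O(\delta^2u)\big). \tag{2.5}$$

Here $\gamma_0,\gamma_1\to0$ and $\gamma_k=O(\delta^{2k-3})$ for $k\ge2$. The system depends analytically on $(\nu,\delta,\gamma)$, regarded as independent parameters. It is reversible for $\gamma=0$, so $\gamma\ne0$ along our sequence. Let

$$\gamma/\|\gamma\|\to\gamma^*,\qquad \varphi^*=\sum_{k=0}^d\gamma_k^*u^{k-1/2},\qquad\gamma_d^*\neq0,\quad d\le\ell.$$

The arcs of $h=1+cu$ are parametrized by $s\in(0,s_*)$, or by the turning point $V\in(0,V_*)$. Both ranges are unbounded for $c\ge0$, while $V_*=-1/c$ for $c<0$. By the variational equation,

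$$D/\|\gamma\|\to M(s)=\int_0^T\Phi(u(\tau))\,e^{\tau-T}d\tau,\qquad \Phi(u)=\int_0^u\varphi^*, \tag{2.6}$$

locally uniformly on $(0,s_*)$ with all derivatives. We shall see that $M\asymp \pm s^{2j+2}$ at $s=0$ for some integer $j\ge0$. Let $Z$ be $j$ plus the number of zeros of $M$ in $(0,s_*)$, counted with multiplicity.

**Lemma 2.3.** *For fixed $R<s_*$ and large $n$, at most $Z$ limit cycles have $s\le R$.*

*Proof.* By (2.6), only the cycles with $s\to0$ need attention. Take the displacement function on the vertical line through the singular point near the origin. It is analytic and vanishes for $\gamma=0$. Divided by $\|\gamma\|$, it converges to a function with a zero of order $2j+1$ at the origin. The singular point accounts for one zero and each cycle for two. ∎

## 3 The Melnikov functions

In this section $h=1+cu$, and we write $\varphi,\gamma$ for $\varphi^*,\gamma^*$. Time is measured from the turning point $V$. Along an arc,

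$$h+av=h(V)e^{-a\tau},\qquad h+bv=h(V)e^{-b\tau}. \tag{3.1}$$

Define, by integration over the arc,

$$N(V)=\int\Phi(u)e^\tau d\tau,\qquad J(V)=\int\varphi(u)e^{a\tau}d\tau=\sum_k\gamma_kJ_k(V).$$

Then $M$ is $N$ times a positive factor. We have $N=-\int\varphi ve^\tau d\tau$ and $\partial u/\partial V=h(u)/h(V)$. Hence (3.1) gives

$$N'-\frac{b}{h(V)}N=J,\qquad N(0)=0. \tag{3.2}$$

Let $\tau_i,v_i$, $i=1,2$, be the times and velocities at which the arc passes a level $u<V$. Then

$$J(V)=\int_0^V\varphi(u)L(u,V)\,du,\qquad L=\sum_{i=1,2}\frac{e^{a\tau_i}}{|v_i|}.$$

The kernel $L$ is $(V-u)^{-1/2}$ times a positive analytic function. So $J_k$ is $V^k$ times a function that is positive and analytic on $[0,V_*)$. Since $V\sim s^2/2$ at zero, $Z$ is the number of zeros of $N/V$ in $[0,V_*)$.

For $U>V$, continue the orbit past its turning point to the level $u=U$, along the branch $\operatorname{Im}v>0$. Let $\tau(U,V)$ be the resulting complex time, and put

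$$K(U,V)=\operatorname{Im}\frac{e^{-(1+a)\tau(U,V)}-1}{1+a},$$

with the limiting value if $a=-1$. Near $U=V$, the function $K$ is $(U-V)^{1/2}$ times a positive analytic function.

**Lemma 3.1 (Inversion).** *For $0<U<V_*$,*

$$\int_0^UJ(V)K(U,V)h(V)\,dV=\pi\int_0^U(U-u)\varphi(u)\,du.$$

*Proof.* Fix $u<U$. Solve $dv/du=-1-h/v$ from level $u$ to level $U$, with initial value $v_0$ in the upper half-plane. The solution exists because $\operatorname{Im}v$ increases. The elapsed time $\Delta(v_0)=\int du/v$ is holomorphic in $v_0$.

It also extends continuously to the real axis. Indeed, near a turning point the square root of the distance from $u$ to its critical value is a holomorphic coordinate on each nearby complex orbit, and $\operatorname{Im}v>0$ selects its sign.

The function $F=(e^{-(1+a)\Delta}-1)/(1+a)$ equals $-(U-u)/v_0+O(v_0^{-2})$ at infinity. By Cauchy's theorem,

$$\int_{\mathbb R}\operatorname{Im}F\,dv_0=\pi(U-u).$$

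For real $v_0$, the value of $F$ is real unless the orbit turns at some $V\in[u,U)$. In that case $\operatorname{Im}F=e^{(1+a)\tau_i}K(U,V)$. Moreover $v_i\,dv_i=h(V)e^{-\tau_i}dV$ by Liouville's formula. Hence

$$\int_u^UL(u,V)K(U,V)h(V)\,dV=\pi(U-u).$$

Multiply by $\varphi(u)$ and integrate. ∎

In the variable $v+u$, the differential equation just used is the chordal Loewner equation, and $P$ corresponds to its conformal welding; compare [15]. Linear $h$ gives the explicitly solvable cases of [13].

**Lemma 3.2.** *For $V<U<V_*$ and $j\ge0$ we have $(-1)^j\partial_U^{\,j+3}K\ge0$, with strict inequality when $V$ is close to $U$.*

*Proof.* Strictness follows from the square root singularity. By continuity in $c$ we may assume $c\neq0$. Put $z=e^{-\tau(U,V)}$ and $w=h(U)/h(V)$. By (3.1),

$$(b-a)w=bz^a-az^b .$$

Since $w$ is real, our branch is the curve $|z|^{b-a}=b\sin(a\vartheta)/(a\sin(b\vartheta))$, on which $\vartheta=\arg z$ increases from $0$.

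Let $c>0$. Then $\vartheta\to\pi/b$ as $U\to\infty$. Put $\theta=a/b$, $Y=e^{-i\pi}z^b$ and $W=(1-\theta)w/\theta$. Then

$$W=Y+\theta^{-1}e^{i\pi\theta}Y^\theta,\qquad z^{1+a}=-e^{2\pi i\theta}Y^{1+2\theta},$$

and $Y\sim W$ at infinity. Lagrange's inversion formula gives

$$\partial_W^3z^{1+a}=-(1+2\theta)\sum_{m\ge2}\frac{e^{i\pi m\theta}}{(-\theta)^{m-2}(m-2)!}\,\partial_W^mW^{m\theta}.$$

By the reflection formula for $\Gamma$,

$$\partial_W^3K=\frac1{\pi b}\sum_{m\ge2}\frac{\Gamma(m-m\theta)\Gamma(1+m\theta)\sin^2(\pi m\theta)}{\theta^{m-2}(m-2)!}\,W^{-m(1-\theta)}.$$

By Stirling's formula this series converges for $w>1$. Each term is completely monotone in $U$.

Let $c<0$. Put $\theta=-a/(b-a)\in(0,\frac12)$, $\zeta=z^{b-a}$ and $\zeta_0=e^{i\pi}(1-\theta)/\theta$. Then

$$\zeta=\zeta_0+(w/\theta)\zeta^\theta,\qquad z^{1+a}=\zeta^{1-3\theta},$$

and $\zeta\to\zeta_0$ as $w\to0$. By Lagrange's formula, the coefficient of $w^{m+3}$ in $K$, for $m\ge0$, is

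$$-\frac{\Gamma(1+m\theta)\Gamma(m+2-m\theta)\sin^2(\pi m\theta)}{\pi(b-a)\,\theta^{m+3}(m+3)!}\,|\zeta_0|^{m\theta-m-2}\le0 .$$

The series converges for $|w|<1$, and $w\in(0,1)$ is a decreasing affine function of $U$. The claim follows. ∎

**Theorem 3.3.** *For every $c<1/4$ and $d\ge0$, the Wronskian $W_d$ of $J_0,\dots,J_d$ is positive on $[0,V_*)$.*

*Proof.* We use induction on $d$. Clearly $W_0>0$ and $W_d(0)>0$. Suppose that $U$ is the first zero of $W_d$. Then some $J=\sum_{k\le d}\gamma_kJ_k$ with $\gamma_d\ne0$ vanishes to order $d+1$ at $U$.

This $J$ has no zero in $(0,U)$. Otherwise the generalized Rolle theorem, applied to the Pólya factorization of the operator that annihilates $J_0,\dots,J_{d-1}$, would give a zero of $\gamma_dW_d$ in $(0,U)$. So we may assume $J>0$ on $(0,U)$. In particular $\gamma_0\ge0$.

Differentiate the identity of Lemma 3.1 $j+3$ times, where $0\le j\le d-1$. The derivative of the left side is the Hadamard finite part of the differentiated integral. At our point $U$ the integrand is $O((U-V)^{d-j-3/2})$, so this is an ordinary integral. By Lemma 3.2,

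$$(-1)^j\pi\varphi^{(j+1)}(U)=\int_0^UJ(V)\,(-1)^j\partial_U^{\,j+3}K(U,V)\,h(V)\,dV>0 .$$

Put $\psi=\varphi'+\frac12\gamma_0u^{-3/2}$. Then $\psi=u^{-1/2}q(u)$, where $q$ is a polynomial of degree less than $d$. Substitute $u=U(1-t)$. The first $d$ Taylor coefficients of $\psi$ in $t$ are positive. The same is therefore true of

$$u^{-1/2}\psi=q(u)/u=\sum_jS_jt^j .$$

Since $(1-t)\sum S_jt^j$ is a polynomial of degree less than $d$, we have $S_j=S_{d-1}>0$ for all $j\ge d$. Thus $\psi>0$ on $(0,U]$. It follows that $\varphi=\gamma_0u^{-1/2}+\int_0^u\psi>0$ there. Then $J(U)>0$, a contradiction. ∎

**Corollary 3.4.** *We have $Z\le d$. If $Z=d$, then $M$ has the sign of $\gamma_d$ near $s_*$.*

*Proof.* By Theorem 3.3, $J$ has at most $d$ zeros in $[0,V_*)$, counted with multiplicity. If it has $d$ zeros, it has the sign of $\gamma_d$ after the last one. Apply Rolle's theorem to (3.2). ∎

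For $c<0$ we need a refinement. Put $\xi=s_*-s$, and list the functions

$$\xi^{i\lambda}\ \ (i\ge0),\qquad \xi^{\lambda-1+j}\ \ (j\ge0).$$

Whenever an exponent occurs twice, multiply one of the two copies by $|\log\xi|$. Arrange the list in decreasing order at $\xi=0$:

$$m_0=1,\quad m_1=\xi^{\lambda-1},\quad m_2=\xi^\lambda|\log\xi|,\quad m_3=\xi^\lambda,\quad\dots$$

**Lemma 3.5.** *Let $c<0$. If $M=O(m_e)$ as $\xi\to0$, then $Z+e\le d$.*

*Proof.* Put $A=h(V)$. By (3.1), $\xi\asymp A^{(b-a)/b}$ and $|M|\asymp A^{-1/a}|N|$. The function $N$ is a combination of the integrals

$$\int(1-Aw(\tau))_+^{k+1/2}e^\tau d\tau,\qquad w(\tau)=\frac{be^{-a\tau}-ae^{-b\tau}}{b-a},\qquad k\le d.$$

Two Beta integrals give

$$\int_0^1A^{z-1}N\,dA=C^z\,q(z)\,\frac{\Gamma\big(\frac{-az-1}{b-a}\big)\Gamma\big(\frac{bz+1}{b-a}\big)}{\Gamma(z+d+\frac32)},$$

where $C>0$ and $q$ runs through all polynomials of degree at most $d$. The right side is $O(|z|^{-2})$ at infinity in vertical strips, so its residues give the asymptotic expansion of $N$.

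A pole $z$ contributes $A^{-z-1/a}$ to $A^{-1/a}N$. In this way the poles of the numerator, with multiplicity, correspond exactly to $m_0,m_1,\dots$. More than $d+1$ of them lie in $z>-d-\frac32$, where the denominator has no pole. By choosing $q$ we see that each of $m_0,\dots,m_d$ is the exact order of some $M$. These are all the orders that occur, since the space has dimension $d+1$. Hence $e\le d$.

By Corollary 3.4, the functions $N/V$ form the solution space of a disconjugate equation on an open interval containing $[0,V_*)$. By Trench's theorem [20], such a space has a basis $y_0,\dots,y_d$ with nonvanishing initial Wronskians and $y_i=o(y_{i+1})$ at $V_*$. Our function lies in the span of $y_0,\dots,y_{d-e}$. So it has at most $d-e$ zeros. ∎

## 4 The outer cycles

### The saddle case

For $c<0$ the period annulus is bounded by a loop through two saddles. We use the method of compensators; see [18].

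**Proposition 4.1.** *Let $c<0$. There is a neighborhood of $s_*$ in which $D$ has at most $d-Z$ zeros for large $n$.*

*Proof.* We use the following normal form theorem [11]. For any prescribed finite smoothness in variables and parameters, a family of saddles with ratio near $\lambda$ is orbitally equivalent to

$$\dot\xi=\xi,\qquad\dot\eta=-\eta\Lambda(w).$$

If $\lambda=p/q$ in lowest terms, $\Lambda$ is a polynomial in $w=\xi^p\eta^q$. If $\lambda$ is irrational, $\Lambda$ is a constant, and the terms with $m\ge1$ below are absent. Let $\mathcal D_\Lambda$ be the transition from $\eta=1$ to $\xi=1$.

Each of $P_\pm$ is such a transition composed with two local diffeomorphisms. After interchanging the signs $\pm$ if necessary, the closed orbits are therefore the zeros $\xi>0$ of

$$F(\xi)=\alpha+\mathfrak a\circ\mathcal D_{\Lambda_+}\circ\mathfrak b(\xi)-\mathcal D_{\Lambda_-}(\xi+\beta),\qquad\beta\ge0,\quad\mathfrak a(0)=\mathfrak b(0)=0.$$

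The quantities $\alpha$, $\beta$, $\mathfrak a-\mathrm{id}$, $\mathfrak b-\mathrm{id}$ and $\Lambda_+-\Lambda_-$ are $O(\|\gamma\|)$, with as many derivatives as we need. Denote the Taylor coefficients of the last three by $\alpha_i$, $\beta_j$ and $r_m$. In the limit $\xi\asymp s_*-s$, and $F/\|\gamma\|$ tends to a function $F^*$ with $|F^*|\asymp|M|$.

A substitution $\xi\mapsto\xi k(w)$, with $k$ a polynomial close to $1$, preserves the normal form with an analytic $\Lambda$. It preserves the entry section, and moving the exit section only changes $\mathfrak a$. Choosing $k-1=O(\|\gamma\|)$ suitably, we can arrange that $\beta_{1+pm}=0$ for $m\ge0$ up to any prescribed order.

Put $\lambda_\pm=\Lambda_\pm(0)$ and $\varrho=1/(\lambda_--1)$. The zeros of $F'$ are those of

$$G=\big((\mathfrak a\circ\mathcal D_{\Lambda_+}\circ\mathfrak b)'(\xi)\big)^\varrho-\mathcal D_{\Lambda_-}'(\xi+\beta)^\varrho .$$

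Below, $\kappa>0$ is small and fixed. The $O$-terms are uniform in $n$ and keep their size under any prescribed number of applications of $\xi\,d/d\xi$. Put $\omega(\xi,\varepsilon)=(\xi^{-\varepsilon}-1)/\varepsilon$, with $\omega(\xi,0)=-\log\xi$.

We have

$$\log\mathcal D_\Lambda(\xi)=-\int_0^{-\log\xi}\Lambda(w(t))\,dt,\qquad \dot w=(p-q\Lambda(w))w,\quad w(0)=\xi^p .$$

With $\varepsilon=p-q\Lambda(0)$, this gives $w=\xi^pe^{\varepsilon t}(1+O(\xi^\kappa))$ and $\mathcal D_\Lambda=\xi^{\Lambda(0)}(1+O(\xi^\kappa))$. The derivative of $\log\mathcal D_\Lambda$ with respect to the coefficient of $w^m$ is $-\xi^{pm}(\omega(\xi,m\varepsilon)+O(\xi^\kappa))$. These estimates hold in a complex sector, so they can be differentiated.

Now split $G$ into three differences. First remove $\beta$. Then change the constant term of $\Lambda$ from $\lambda_-$ to $\lambda_+$. Finally change all the remaining data along a straight segment. For the first step, note that $H=(\mathcal D'_{\Lambda_-})^\varrho$ satisfies $H'(0)>0$ and $H''=O(\xi^{\kappa-1})$. So $\int_0^1H'(\xi+t\beta)\,dt$ is a nonzero constant plus $O(\xi^\kappa)$, uniformly in small $\beta\ge0$. The chain rule in the other two steps yields

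$$\begin{aligned}G={}&\beta\,(k+O(\xi^\kappa))+\xi^{1+\varrho r_0}\Big[\sum_{i\ge1}\alpha_i\,\xi^{(i-1)\lambda_+}(k+O(\xi^\kappa))\\&+\sum_{j\ge2}\beta_j\,\xi^{j-1}(k+O(\xi^\kappa))+\sum_{m\ge0}r_m\,\xi^{pm}(k\omega_m+k'+O(\xi^\kappa))\Big]+\|\gamma\|O(\xi^E).\end{aligned} \tag{4.1}$$

Here the sums are finite and $E$ is as large as we wish. The letters $k,k'$ denote various bounded constants, with $k$ bounded away from zero. Also $\omega_0=\omega(\xi,\varrho r_0)$, and $\omega_m=\omega(\xi,m(p-q\lambda_+))$ for $m\ge1$.

The coefficient $r_m$ takes the place of the missing $\beta_{1+pm}$. Thus we can enumerate the coefficients as $z_0=\alpha$, $z_1=\beta$, $z_2=r_0$, $z_3=\alpha_1,\dots$, so that for $i\ge1$ the function $G_i$ multiplying $z_i$ has order $\xi^{1-\lambda}m_i$ in the limit. Let $z_i/\|\gamma\|\to z_i^*$. We also have

$$F=\alpha+O\big(\|\gamma\|(\xi+\beta)^\kappa\big). \tag{4.2}$$

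The limit of $|G|/\|\gamma\|$ is comparable to $\xi^{2-\lambda}|(F^*)'|$. If $z_i^*=0$ for all $i<e$, then (4.1) and (4.2) therefore give $M=O(m_e)$. By Lemma 3.5 there is a first index $e$ with $z_e^*\ne0$, and $e\le d-Z$.

If $e=0$, then (4.2) shows that $F$ has no small zeros. Otherwise the ratios $z_i/z_e$ are bounded, and all later terms can be absorbed into $G_e$ without changing its form. So $G=\sum_{i=1}^ez_iG_i$.

Consider the Wronskian of $G_1,\dots,G_i$, $i\le e$, with respect to $\log\xi$. The leading parts belonging to $r_m$ and $\alpha_{1+qm}$ span a power of $\xi$ times $\langle1,\omega_m\rangle$. All other limiting exponents are distinct. Hence the Wronskian is a power of $\xi$ times $k+O(\xi^{\kappa/2})$, where $k$ is a multiple of a possibly confluent Vandermonde determinant. If $G_i$ itself belongs to some $r_m$, the last factor is $k\omega_m+O(1)$ instead. In both cases the Wronskian has no zeros in a fixed interval $(0,\xi_0)$ for large $n$. Thus $G$ has at most $e-1$ zeros there, and $F$ has at most $e$. ∎

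### The saddle-node case

In the next two lemmas $s=s_n\to\infty$ is any sequence with $\delta^2s\to0$ for which both arcs exist.

For $c=0$ the arcs follow a slow curve on which $h_\pm$ may be arbitrarily small, and $T'_\pm$ then becomes very large. We work with $Q_\pm=1/T_\pm'$ instead.

**Lemma 4.2.** *Let $c=0$ and $\mathcal N=\max_k|\gamma_k|s^{k-1/2}$. Then $Q_\pm(s)>0$ for large $n$, and*

$$s^j(Q_+-Q_--\varphi)^{(j)}(s)=o(\mathcal N),\qquad0\le j\le\ell .$$

*Proof.* By (2.5), $\mathcal N=o(s)$. For $\operatorname{Re}u>0$ and $|u|\le4s$ we have, with some $\varepsilon\to0$,

$$|h_\pm-1|\le\varepsilon(|u|^{-1/2}+|u|),\qquad|\varphi|\le C\mathcal N(s/|u|)^{1/2},\qquad |h_\pm'|\le\varepsilon\ \text{ if }|u|\ge1 .$$

Let $u(\tau;\sigma,t)$ solve (2.1) with force $h_t=h_++t(s/\mathcal N)\varphi$ and initial velocity $\sigma s$. Here $\sigma$ and $t$ are complex, and $h_-$ corresponds to $t=-\mathcal N/s$. Near $u=0$ we use $u$ as the independent variable, which is possible because the singularity of $h_t$ is integrable. Put $w=s^{-1}\partial_\sigma u$ and $\rho=-u'/w$. Liouville's formula gives

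$$\rho'=\sigma se^{-\tau}/w^2,\qquad(1/\rho)'=-\sigma se^{-\tau}/(u')^2,\qquad Q=\rho(T). \tag{4.3}$$

*Step 1: bounded times.* We may assume that $\varphi(s\,\cdot)/\mathcal N\to\tilde\varphi$. For bounded $\tau$, the function $u/s$ converges to the solution of $\tilde u''+\tilde u'+t\tilde\varphi(\tilde u)=0$. At $t=0$ this solution is $\tilde u=\sigma(1-e^{-\tau})$. Its derivative $u_1$ with respect to $t$ satisfies $u_1''+u_1'=-\tilde\varphi(\tilde u)$. Therefore

$$\frac{\rho_+(\tau)-\rho_-(\tau)}{\mathcal N}\to-\frac{u_1'}{1-e^{-\tau}}+\frac{\sigma e^{-\tau}\partial_\sigma u_1}{(1-e^{-\tau})^2} \tag{4.4}$$

uniformly near $\sigma=1$. As $\tau\to\infty$, the right side tends to $\tilde\varphi(\sigma)$, locally uniformly in $\operatorname{Re}\sigma>0$.

*Step 2: shrinking polydiscs.* Put $\kappa=1/(16\ell+32)$. Let $S_+$ be the time at which the real arc $u_+$ comes back to $u=2$. By Lemma 2.2, $u_+'\ge-2-4\varepsilon u_+$ on $[1,S_+]$. Hence

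$$C^{-1}se^{-\kappa\tau}\le u_+(\tau)\le2s\quad(1\le\tau\le S_+),\qquad s\le Ce^{\kappa S_+}. \tag{4.5}$$

Let $\Pi(\tau_0)$ be the polydisc $|\sigma-1|,|t|\le re^{-4\kappa\tau_0}$, where $r$ is small and independent of $n$. Take $(\sigma,t)\in\Pi(\tau_0)$ and $1\le\tau\le\tau_0\le S_+$. As long as $\Delta=u-u_+$ satisfies $|\Delta|\le u_+/2$, we have

$$|\Delta''+\Delta'|\le\varepsilon|\Delta|+C|t|se^{\kappa\tau}.$$

Gronwall's inequality gives

$$|\Delta|+|\Delta'|\le C(|\sigma-1|+|t|)\,se^{2\kappa\tau}\le Cr\,u_+ .$$

So the solution exists up to $\tau_0$, and $|h_t'(u)|\le\varepsilon+Cr$ along it. The function $k=w'/w$ satisfies $k'=-k-k^2-h_t'(u)$ and starts near $1/(e-1)$. Thus $|k|\le Ce^{-\tau/2}+C(\varepsilon+r)$, and $|w|\ge C^{-1}e^{-\kappa\tau}$. By (4.3),

$$|\rho'(\tau)|\le Cse^{-\tau/2}\quad\text{on }\Pi(\tau). \tag{4.6}$$

At $u=2$ the speed of the real arc is less than $3$, by Lemma 2.2. It is more than $1/3$, since otherwise (2.2) would force a turning point before $u=3$. The remaining passage to $u=0$ is therefore uniformly regular on $\Pi(S_+)$. By (4.3) it changes $1/\rho$ by $O(se^{-S_+})$. Since $|\rho(S_+)|\le Ce^{\kappa S_+}$, and $\rho(S_+)>0$ on the real arc, (4.5) gives $Q_+>0$ and

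$$|Q-\rho(S_+)|\le Cse^{-S_+/2}\quad\text{on }\Pi(S_+). \tag{4.7}$$

Apply Cauchy's inequalities to (4.6) and (4.7) on polydiscs of half the radius. After at most $\ell$ differentiations in $\sigma$ and one in $t$, the bounds remain valid with $1/4$ in place of $1/2$ in the exponents. The same estimates hold with $h_-$ as the base point.

*Step 3: comparison.* Define $\tau_*\to\infty$ by $\frac r2e^{-4\kappa\tau_*}=\mathcal N/s$, and fix $\tau_1\ge1$. We claim that at $\sigma=1$

$$\big|\partial_\sigma^j\big(Q_+-Q_--\rho_+(\tau_1)+\rho_-(\tau_1)\big)\big|\le C\mathcal Ne^{-\tau_1/4}+o(\mathcal N). \tag{4.8}$$

If $S_+\le\tau_*$, the segment $-\mathcal N/s\le t\le0$ lies in all the relevant polydiscs, and we integrate the bounds on the $t$-derivatives. The case $S_-\le\tau_*$ is symmetric. Otherwise we use this argument on $[\tau_1,\tau_*]$ only, and bound the two remaining tails separately by $Cse^{-\tau_*/4}=o(\mathcal N)$.

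Now let $n\to\infty$, and then $\tau_1\to\infty$, in (4.4) and (4.8). ∎

### The elliptic case

**Lemma 4.3.** *Let $c>0$ and $\mathcal N=|\gamma_0|+|\gamma_1|+\sum_{k\ge2}|\gamma_k|s^{k-3/2}$. Uniformly for $\sigma$ in a fixed complex disc about $1$,*

$$\begin{aligned}(P_+-P_-)(\sigma s)&=B_0\gamma_0+B_1\gamma_1+o(\mathcal N),\\ \Theta(\sigma s)&=C_0\gamma_0+C_1\gamma_1+\sum_{k\ge2}C_k\gamma_k(\sigma s)^{k-3/2}+o(\mathcal N),\end{aligned}$$

*where all $B_k,C_k$ are positive constants and $C_1/B_1>C_0/B_0$.*

*Proof.* Cut each arc at the point $u=\kappa s$ of its lower branch. We let $n\to\infty$ first and then $\kappa\to0$.

After division by $s$, the first part converges to $\sigma\tilde u$, where $\tilde u=(e^{-a\tau}-e^{-b\tau})/(b-a)$. The coefficients $\gamma_0,\gamma_1$ contribute $o(\mathcal N)$ to the differences on this part. Under a perturbation $\varphi$ of the force $cu$ we have

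$$(\log(v+bu))'=-a-\varphi/(v+bu).$$

Hence the time difference on this part yields the terms with $k\ge2$, where

$$C_k=a^{-1}\int_0^\infty\tilde u^{\,k-1/2}e^{a\tau}d\tau .$$

There is also an error proportional to the quantity $\zeta(\kappa s)$ defined next.

On the second part use $u$ as the independent variable. Put $H=1+c_nu$, $\chi_\pm=-v_\pm/H$ and $\zeta=\chi_+-\chi_-$. Then

$$H\frac{d\chi}{du}=1-c_n\chi-\frac{h}{H\chi},\qquad H\frac{d\zeta}{du}=\Big(\frac{h_-}{H\chi_+\chi_-}-c_n\Big)\zeta-\frac{\varphi}{H\chi_+}. \tag{4.9}$$

For $h=H$ and $c_n=c$, the equilibrium $\chi=1/b$ attracts as $u$ decreases, with rate $b^2-c=c(\lambda-1)>0$. The values $\chi_\pm(\kappa s)$ are close to it, and $\int_0^s|h_\pm-H|H^{-2}du\to0$. So $\chi_\pm$ stay near $1/b$ and tend to $1/b$ on bounded intervals. Variation of constants gives, for $0\le R\le \kappa s$,

$$|\zeta(R)|+\int_R^{\kappa s}|\zeta|\frac{du}H\le C|\zeta(\kappa s)|+C\int_R^{\kappa s}|\varphi|\frac{du}{H^2}. \tag{4.10}$$

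The limit of $\zeta(\kappa s)/\mathcal N$ tends to zero with $\kappa$. Indeed, it solves the limiting contracting equation with forcing $O(\kappa^{1/2})$. The terms of $\varphi$ with $k\ge2$ contribute $O(\kappa^{1/2}\mathcal N)$ to (4.10).

We have $P_+-P_-=\zeta(0)$, and the time difference on the second part is $\int\zeta\,du/(\chi_+\chi_-H)$. For $k=0,1$, dominated convergence gives, with $H=1+cu$,

$$B_k=b\int_0^\infty u^{k-1/2}H^{-1-\lambda}du,\qquad C_k=\frac{b^3}{c(\lambda-1)}\int_0^\infty u^{k-1/2}H^{-1-\lambda}(H^{\lambda-1}-1)\,du .$$

Since $H^{\lambda-1}-1$ is increasing, $C_1/B_1>C_0/B_0$. ∎

## 5 The cyclicity

We first exclude the other limits of the rescaled family. The homothety in the following proof is a classical device from uniqueness theorems for limit cycles; compare [2].

**Proposition 5.1.** *If $(\bar g_0,\bar g_1,\bar g_2)\ne(0,1,0)$, then for large $n$ at most one of our limit cycles can exist.*

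*Proof.* If the limit is $(0,-1,0)$, Lemma 2.2 gives $U_\pm\to0$. The cycles would shrink to a hyperbolic saddle, which is impossible. In the remaining cases we may assume, by symmetry, that $\bar g_2>0$ or that $\bar g_2=0<\bar g_0$. We show that $\Theta>0$ eventually along every sequence of cycles.

*Bounded cycles.* On bounded intervals $\varphi$ has at most one zero $u_1$, where it changes from negative to positive. It must change sign in $(0,\min U_\pm)$. Otherwise (2.2) shows that one arc strictly encloses the other, whereas by (2.3) their areas are equal. Hence $\bar g_2>0$ and $g_0<0$. It follows that $h_-'<c<h_+'$ on bounded intervals. By Lemma 2.2, $h_->0$ on $(0,U_-]$.

By (2.2), $y_+>y_-$ on both branches over $(0,u_1)$. If $U_+\ge U_-$, comparison from the right end gives the same over $(u_1,U_-)$, and the areas differ again. So $k=(U_--u_1)/(U_+-u_1)>1$.

Shrink the part $u\ge u_1$ of the arc of $h_-$ by the factor $k$ about $(u_1,0)$. With the same time parameter, it becomes an orbit for the force

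$$k^{-1}h_-\big(u_1+k(u-u_1)\big)<h_-(u_1)+c(u-u_1)<h_+(u).$$

This orbit turns at $U_+$, so by (2.2) it is slower than the arc of $h_+$. Thus $T_+<T_-$.

*Unbounded cycles.* If $s$ is bounded, so are $U_\pm$, because $dv/du<-1$ on the upper branches over $u\ge R_0$. So $s\to\infty$, and both $U_\pm\to\infty$. By (2.2), (2.4) and Lemma 2.2, the speeds on the lower branches converge locally uniformly on $[0,\infty)$. In the next three paragraphs $y_\pm,h_\pm,\varphi$ denote the limits. They satisfy $y_+(0)=y_-(0)$, and $y_\pm\le2h_\pm$ for $u\ge R_0$.

First, $y_\pm(0)>0$. If $\bar g_0>0$, then $h_+(0+)=\infty$. If $\bar g_0\le0$, then $h_-'<c$, so $h_-\ge0$ by Lemma 2.2, and this forces $h_-(0+)>0$. In either case (2.2) excludes a zero speed at $u=0$.

Let $u_1$ be the positive zero of $\varphi$, or $0$ if there is none. The function $Y=y_-^2-y_+^2$ satisfies

$$Y'=2(y_--y_+)+2\varphi .$$

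Suppose that $Y\ge0$ at some point beyond $u_1$. Then $Y>0$ from there on, and for large $u$

$$Y'\ge\frac{2Y}{y_++y_-}\ge\frac{Y}{2(\bar g_1+cu)}.$$

As $c<1/4$, this contradicts $Y\le4h_-^2=O(u^2)$. Hence $Y<0$ on $(u_1,\infty)$.

Since $Y(0)=0$ and $y_\pm(0)>0$, this rules out $u_1=0$. So $\bar g_0<0<\bar g_2$, and $h_-\ge0$ then requires $c>0$. On $(0,u_1]$ the function $Y$ is negative and decreasing. Thus $y_+>y_-$ on $(0,\infty)$.

Return to finite $n$. Up to the points $u=\kappa s$ of their lower branches, both arcs divided by $s$ converge to the same linear orbit. Also $\int_R^s|h_\pm-H|H^{-2}du=O(R^{-1/2})+o(1)$. So (4.9) and (4.10) apply on $[R,\kappa s]$ for large $R$, and give

$$\Theta=\int_0^R\Big(\frac1{y_-}-\frac1{y_+}\Big)du+O(R^{-1/2})+o(1).$$

By Fatou's lemma, the lower limit of the integral is bounded below by a positive constant independent of $R\ge1$. Hence $\Theta>0$.

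In both cases $U_+>u_1$, $h_->0$ on $(0,U_-]$, and $h_+>0$ on $[u_1,U_+]$. So no singular point lies between two cycles, and $D$ is defined on the whole interval between them. As $D'>0$ at every zero, there is at most one zero. ∎

We also need a multiscale form of Descartes' rule.

**Lemma 5.2.** *Let $\mu_0<\dots<\mu_m$, and let $F_n$ be smooth functions on intervals $I_n$. Suppose there are nonzero vectors $(t_{0,n},\dots,t_{m,n})$ such that, along every sequence $s\in I_n$ tending to infinity,*

$$s^j\frac{d^j}{ds^j}\Big(F_n-\sum_kt_{k,n}s^{\mu_k}\Big)=o\big(\max_k|t_{k,n}|s^{\mu_k}\big),\qquad0\le j\le m .$$

*Then $F_n$ cannot have $m+1$ distinct zeros that all tend to infinity.*

*Proof.* Pass to a subsequence on which the ratios of the zeros converge in $[0,\infty]$, and group the zeros of comparable size. At the scale of one group, the normalized $F_n$ converge with $m$ derivatives to a nonzero combination of $s^{\mu_i},\dots,s^{\mu_{i'}}$ whose extreme coefficients are nonzero. By Rolle's theorem and Descartes' rule, the group has at most $i'-i$ elements. The index $i$ of the next group is at least $i'$. The total is therefore at most $m$. ∎

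**Proof of Theorem 1.2.** By Proposition 5.1 we are in the reversible limit. By symmetry we may assume $\gamma_d^*>0$.

If $c<0$, the orbits of the limit system with $s>s_*$ escape to infinity, while the cycles are bounded by (2.4) and Lemma 2.2. So the cycles have $s\le s_*+o(1)$. Lemma 2.3 and Proposition 4.1 allow at most $Z+(d-Z)\le\ell$ of them.

Let $c\ge0$, and let $s_{\max}$ belong to the outermost of our cycles. If $s_{\max}$ is bounded, Lemma 2.3 and Corollary 3.4 suffice. Otherwise fix a large $R$. By Lemma 2.2 both arcs exist for all $s\in[R,s_{\max}]$. Lemmas 4.2 and 4.3 hold along every sequence, so their relative errors are uniformly small on this interval when $R$ and $n$ are large. In particular they describe $M$ and $\Theta^*=\lim\Theta/\|\gamma\|$ near infinity.

Let $\#$ count zeros in $[R,s_{\max}]$. By Rolle's theorem,

$$\#D\le\#\Theta+1,\qquad\text{and}\qquad\#D\le\#\Theta\ \text{ if } D(R)>0\text{ and }\Theta(R)>0. \tag{5.1}$$

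*Case $c=0$.* In the limit system $T=s+P$, so $Q\to1$ as $s\to\infty$. We have $\Theta'=(Q_+-Q_-)/(Q_+Q_-)$. Lemma 4.2 therefore gives $(\Theta^*)'\sim\gamma_d^*s^{d-1/2}$. Thus $\Theta(R)>0$, $\Theta'(R)>0$, and the zeros of $\Theta'$ beyond $R$ tend to infinity. The terms with $k<d$ are negligible there. By Lemma 5.2, applied to $Q_+-Q_-$,

$$\#\Theta\le\#\Theta'\le\ell-d.$$

By Corollary 3.4, either $Z\le d-1$, or $Z=d$ and $D(R)>0$. In both cases (5.1) gives $Z+\#D\le\ell$.

*Case $c>0$, $d\ge2$.* Lemma 4.3 gives $\Theta^*\sim C_d\gamma_d^*s^{d-3/2}$. So $\Theta(R)>0$, and $\#\Theta\le\ell-d$ by Lemma 5.2. We conclude as before.

*Case $c>0$, $d\le1$.* Put $B^*=B_0\gamma_0^*+B_1\gamma_1^*$ and $C^*=C_0\gamma_0^*+C_1\gamma_1^*$. Since $C_1/B_1>C_0/B_0$, the inequality $B^*\ge0$ implies $C^*>0$.

If $C^*\neq0$, Lemma 5.2 gives $\#\Theta\le\ell-1$. For $Z=0$ the first inequality in (5.1) suffices. For $Z=1$, Corollary 3.4 gives $D(R)>0$ and $B^*\ge0$. Then $C^*>0$, and the second inequality applies.

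If $C^*=0$, then $B^*<0$, and so $Z=0$. By Lemma 4.3, zeros of $D$ occur only where $\|\gamma\|=o(\mathcal N)$. This requires $\ell\ge2$, and $\Theta$ has at most $\ell-2$ zeros in that range. Hence $\#D\le\ell-1$.

In every case there are at most $\ell$ cycles, a contradiction. ∎

**Proof of Theorem 1.1.** By Lemma 2.1, every analytic unfolding has the form considered in Theorem 1.2. Condition (1.2) holds with $\psi_k=0$ for $k<\ell$, because $g_{2\ell}\ne0$. So the cyclicity is at most $\ell$.

For the lower bound consider

$$g(x)+\delta^2x+\sum_{k<\ell}t_k\,\delta^{2\ell-2k}x^{2k}. \tag{5.2}$$

As $\delta\to0$, this family has the reversible limit, with $d=\ell$. The constants $t_k$ allow us to prescribe the ratios $\gamma_k^*/\gamma_\ell^*$ arbitrarily. Choose a nonzero $\gamma^*$ for which $M$ vanishes at $\ell$ given points. By Corollary 3.4, $\gamma_\ell^*\neq0$ and these zeros are simple. By (2.6) they give $\ell$ hyperbolic limit cycles, which shrink to the origin with $\delta$. ∎

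## 6 Examples

When the leading Eulerian term is quadratic, the parametric normal forms of [8] are

$$\dot x=xy+A(y,\mu),\qquad\dot y=-x+y^2,\qquad A(y,0)=\sum_{j\ge3}\alpha_jy^{j+1}, \tag{6.1}$$

where the parameters $\mu$ vary the coefficients of the polynomial $A$.

**Proposition 6.1.** *Let $j$ be the least odd index with $\alpha_j\ne0$. The singular point of (6.1) has cyclicity $(j+1)/2$, and this number is attained in the parametric normal form. Every analytic vector field with the same jet of sufficiently high order has the same cyclicity.*

*Proof.* The function $X=-3y$ satisfies

$$\ddot X+X\dot X+\tfrac19X^3-3A(-X/3,\mu)=0 .$$

Thus $g_3=1/9<1/8$ and $2\ell=j+1$. The family of [8] contains the constant term, the linear term and all even powers below $y^{j+1}$. So it contains (5.2).

For the last assertion, note that the construction in Lemma 2.1 commutes with the rescaling of Section 2 and depends analytically on parameters. If two rescaled fields differ by $O(\delta^{2\ell})$ on a fixed polydisc, so do the resulting functions $\delta^{-3}g(\delta x)$ near $x=0$. The two functions $g$ then have the same $2\ell$-jet. ∎

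In particular, the two singularities computed in [8, Proposition 6.2] have cyclicity two when $\alpha_3\neq0$, and three when $\alpha_3=0$ and $\hat\alpha_5\ne0$.

**Proposition 6.2.** *For every $m\ge2$ and $R>0$ there is $\varepsilon>0$ with the following property. If $g$ is a real polynomial of degree at most $m$ whose coefficients are smaller than $\varepsilon$ in absolute value, then $\ddot x+x\dot x+g(x)=0$ has at most $\lfloor m/2\rfloor$ limit cycles in $|x|\le R$. The bound is attained.*

*Proof.* Apply Theorem 1.2 at $g=0$ to the family of all polynomials of degree at most $m$, with $\ell=\lfloor m/2\rfloor$. A fixed rescaling takes $|x|\le R$ into $|x|<x_0$. For sharpness, add to $\delta^2x$ a sufficiently small multiple of an even polynomial whose Melnikov function has $\ell$ simple zeros. ∎

No assumption is made here on the zeros of $g$. The bound counts together the small cycles and all canard cycles, including those passing near singular points of the slow dynamics of any multiplicity.
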